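\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\I{\mathcal I}
\def\ab{\alpha,\beta}

\title[The Jacobi heat kernel with absolute constants]
{Sharp estimates of the Jacobi heat kernel with absolute constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the Jacobi heat kernel up to absolute multiplicative constants, for all type parameters $\ab>-1$, all times and all points. In the earlier estimates the constants depend on the parameters, and the best quantitative bounds lose a factor exponential in $\alpha+\beta$. We also prove an asymptotic formula with relative error $O(t)$, uniformly in the points and the parameters. As an application, we find an elementary expression for the heat kernel of the sphere $S^d$ with relative error $O(1/d)$, at all times and distances.
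\end{abstract}

\maketitle

\section{Introduction}

For $\ab>-1$ put $\lambda=\alpha+\beta+1$ and consider the Jacobi heat kernel
\begin{equation}\label{ker}
G_t^{\ab}(x,y)=\sum_{n=0}^\infty e^{-tn(n+\lambda)}\,\frac{P_n^{\ab}(x)P_n^{\ab}(y)}{h_n^{\ab}},
\qquad x,y\in[-1,1],\quad t>0.
\end{equation}
Here $P_n^{\ab}$ is the Jacobi polynomial, and
\[
h_n^{\ab}=\frac{2^\lambda\,\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{(2n+\lambda)\Gamma(n+\lambda)\,n!}
\]
is its squared norm in $L^2((1-x)^\alpha(1+x)^\beta dx)$. A product $z\Gamma(z)$ is always read as $\Gamma(z+1)$. Our aim is to describe this kernel uniformly in all five variables $\alpha,\beta,t,x,y$.

Given $\theta,\varphi\in[0,\pi]$, let
\[
A=\sin\frac\theta2\sin\frac\varphi2,\qquad B=\cos\frac\theta2\cos\frac\varphi2 .
\]
For $\nu>-1$ and $v\ge0$, let
\[
R_\nu(v)=\sqrt{v^2+\nu^2/4},\qquad
N_\nu(v)=\frac{\min(1,\nu+1+v^2)}{\big(1+R_\nu(v)\big)^{1/2}\big(1+\nu/2+R_\nu(v)\big)^{\nu}} .
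\]
We use a real or purely imaginary variable $\omega$ with $-\infty<\omega^2<\pi^2$. Only even functions of $\omega$ will occur, and their values at $0$ are understood as limits. We always write
\[
u=\frac{\omega}{t\sin\omega}>0 .
\]
As we shall see, there is exactly one value of $\omega^2$ for which
\begin{equation}\label{saddle}
\omega\cot\omega=t\,\big[R_\alpha(uA)+R_\beta(uB)\big].
\end{equation}
For $\alpha=\beta=0$ the solution is $\omega=(\theta-\varphi)/2$. In general, $2\omega$ takes over the role of the distance between $\theta$ and $\varphi$.

\begin{bigthm}\label{thmA}
The following two-sided estimates hold with absolute constants, for all $\ab>-1$ and $\theta,\varphi\in[0,\pi]$.
\begin{itemize}
\item[(i)] If $0<t\le1$ and $\omega$ solves \eqref{saddle}, then
\[
G_t^{\ab}(\cos\theta,\cos\varphi)\simeq
\Big(\lambda+\frac2t\Big)^{1/2}\Big(\frac u2\Big)^{\lambda}N_\alpha(uA)\,N_\beta(uB)\,
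\exp\Big(\frac{\lambda^2t}4-\frac{\omega^2}t\Big).
\]
\item[(ii)] If $t\ge1$, then, with $\Lambda=\alpha+\beta+2$ and $(\Lambda)_k=\Gamma(\Lambda+k)/\Gamma(\Lambda)$,
\begin{align*}
h_0^{\ab}\,G_t^{\ab}(\cos\theta,\cos\varphi)\simeq{}&
1-e^{-\Lambda t}+(\Lambda)_2\,e^{-\Lambda t}\Big(\frac{A^2}{\alpha+1}+\frac{B^2}{\beta+1}\Big)\\
&+(\Lambda)_4\,e^{-2(\Lambda+1)t}\frac{A^2B^2}{(\alpha+1)(\beta+1)} .
\end{align*}
\end{itemize}
\end{bigthm}

Part (i) comes from an asymptotic formula, which involves the modified Bessel function in the normalization
\[
\I_\nu(v)=v^{-\nu}I_\nu(2v)=\sum_{j=0}^\infty\frac{v^{2j}}{j!\,\Gamma(j+\nu+1)} .
\]
Define the following functions of $\omega^2\in(-\infty,\pi^2)$:
\begin{align*}
M&=u^\lambda\,\I_\alpha(uA)\,\I_\beta(uB)\exp\Big(-\frac{\omega^2+2\omega\cot\omega}{t}\Big),\\
\sigma^2&=\frac14\Big(u\frac{d}{du}\Big)^2\log\big[\I_\alpha(uA)\,\I_\beta(uB)\big],\\
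\Delta&=1-\big(\omega\cot\omega-2t\sigma^2\big)\,\frac{1-\omega\cot\omega}{\omega^2}.
\end{align*}

\begin{bigthm}\label{thmB}
Let $\ab>-1$, $\theta,\varphi\in[0,\pi]$ and $0<t\le1$. The function $M$ has a unique minimum point. With $M$ and $\Delta$ evaluated there,
\begin{equation}\label{asym}
G_t^{\ab}(\cos\theta,\cos\varphi)=2^{1-\lambda}e^{\lambda^2t/4}\sqrt{\frac{\pi}{t\Delta}}\;M\,e^{\varepsilon},
\qquad|\varepsilon|\le Ct,
\end{equation}
and if $\ab\ge-1/2$, then $|\varepsilon|\le Ct/(1+\lambda t)$. Formula \eqref{asym}, with the error bound $Ct$, also holds when $M$ and $\Delta$ are evaluated at the solution of \eqref{saddle}. The constant $C$ is absolute.
\end{bigthm}

Thus the ratio of the upper and lower bounds tends to $1$ as $t\to0$, uniformly in everything else. For $\ab\ge-1/2$ it also tends to $1$ as $\alpha+\beta\to\infty$. When the parameters are fixed, no equation has to be solved.

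\begin{bigcor}\label{corC}
Let $\ab>-1$, $\theta,\varphi\in[0,\pi]$ and $0<t\le1$, and let $u$ correspond to $\omega=(\theta-\varphi)/2$. Then
\[
G_t^{\ab}(\cos\theta,\cos\varphi)=2\sqrt{\frac\pi t}\,\Big(\frac u2\Big)^\lambda\,
\frac{\I_\alpha(uA)}{e^{2uA}}\,\frac{\I_\beta(uB)}{e^{2uB}}\,
\exp\Big(-\frac{(\theta-\varphi)^2}{4t}+\varepsilon\Big),
\]
where $|\varepsilon|\le C(\lambda+2)^2\,t$ with an absolute constant $C$.
\end{bigcor}

Let us compare these results with what was known. Nowak, Sj\"ogren and Szarek \cite{NSS1,NSS2,NSS3} proved that for $\ab>-1$ and $0<t\le T$ the kernel is comparable with
\begin{equation}\label{old}
[t+\theta\varphi]^{-\alpha-1/2}\,[t+(\pi-\theta)(\pi-\varphi)]^{-\beta-1/2}\,
\frac1{\sqrt t}\exp\Big(-\frac{(\theta-\varphi)^2}{4t}\Big),
\end{equation}
with constants depending on $\alpha$, $\beta$ and $T$. This sharpened the bounds of Nowak and Sj\"ogren \cite{NS} (for $\ab\ge-1/2$) and of Coulhon, Kerkyacharian and Petrushev \cite{CKP}, in which $1/4$ is replaced by two unspecified constants. In Corollary \ref{corC} one has $1\le tu\le\pi/2$, and for fixed $\nu$ the function $e^{-2v}\I_\nu(v)$ is comparable with $(1+v)^{-\nu-1/2}$. So the corollary and Theorem \ref{thmA}(ii) contain all these estimates, none of which is used in our proofs.

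The work closest to ours is that of Nowak, Plewa and Szarek \cite{NPS}. For $\ab\ge-1/2$ and times up to order $1/(\lambda+1)$, they obtained a variant of \eqref{old} with explicit constants, whose ratio grows exponentially with $\lambda$. They expect such growth to be unavoidable for bounds of that form, and they leave open the question of finding the right expression for the kernel. Theorem \ref{thmA} answers this question. We do not compute numerical values of our absolute constants, so for individual small parameters the numerical bounds of \cite{NPS} are not superseded.

The bounds for the spherical heat kernel in \cite{NPS} likewise lose a factor exponential in the dimension $d$. In Theorem \ref{thm:sphere} we replace this loss by $1+O(1/d)$.

The proofs in \cite{NS,NSS2,NSS3,NPS} rest on the Dijksma--Koornwinder product formula and on transference from spheres. We start instead from an expansion of the kernel with positive terms. In population genetics this is the lines-of-descent expansion of the Wright--Fisher transition density, due to Griffiths \cite{Gr1} and Tavar\'e \cite{Ta}; see also Ethier and Griffiths \cite{EG}. A normal approximation of its coefficients was found by Griffiths \cite{Gr2}, and related large deviations are studied in \cite{DPS}. We need a relative approximation that is uniform in both the index and the time. This is Theorem \ref{thm:coef}, the central step of the paper. We prove it by constructing sub- and supersolutions of a recurrence in the index. Comparison arguments of a similar spirit, applied to the heat equation itself, appear in \cite{NS} and \cite{Pl}. The expansion is then summed by a discrete Laplace method.

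Section \ref{sec:prel} collects facts about some elementary functions and about Bessel functions. The positive expansion and the tools for summing it are developed in Section \ref{sec:prep}. The three results above are proved in Section \ref{sec:proof}, and Section \ref{sec:sphere} deals with the sphere.

Unless we say otherwise, all constants, including those implicit in the symbols $\lesssim$, $\simeq$ and $O(\cdot)$, are \emph{absolute}.

\section{Preliminaries}\label{sec:prel}

\subsection*{Elementary functions}
Write $w=\omega^2\in(-\infty,\pi^2)$ and
\[
\xi=\omega\cot\omega=1-2\sum_{n\ge1}\frac{w}{n^2\pi^2-w},\qquad
U=\frac{\omega}{\sin\omega}=\prod_{n\ge1}\Big(1-\frac{w}{n^2\pi^2}\Big)^{-1}.
\]
These expansions show that
\[
D=-2\,\frac{d\xi}{dw}\qquad\text{and}\qquad E=2\,\frac{d\log U}{dw}
\]
are positive, and direct computation gives
\begin{equation}\label{ids}
U^2=\xi^2+w,\qquad wD=U^2-\xi,\qquad wE=1-\xi,\qquad D+\xi E=1 .
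\end{equation}
The map $w\mapsto\xi$ is a decreasing diffeomorphism of $(-\infty,\pi^2)$ onto $\R$. From now on we take $\xi$ as the independent variable, and primes denote derivatives in $\xi$. Set
\[
\kappa=\frac{2E}D,\qquad \chi=-\frac12\log D,\qquad \Psi=2\xi\log U-2\xi-w .
\]

\begin{lem}\label{lem:elem}
On $\R$ one has
\begin{equation}\label{ders}
(\log U)'=-\kappa/2,\qquad (w+2\xi)'=-\kappa\xi,\qquad \Psi'=2\log U,\qquad\Psi''=-\kappa,
\end{equation}
and
\begin{equation}\label{transport}
\xi\chi'-1/2=U^2(\chi'-\kappa/2).
\end{equation}
On $[-1,\infty)$ the functions $\kappa',\kappa'',\chi',\chi''$ are bounded, and
\[
\kappa\simeq1,\qquad D\simeq\frac1{2+\xi},\qquad U\lesssim\frac1{2+\xi}.
\]
\end{lem}

\begin{proof}
Since $w'=-2/D$, we get $(\log U)'=-E/D$ and $(w+2\xi)'=2(D-1)/D=-\kappa\xi$. This implies \eqref{ders}. Differentiating $wD=U^2-\xi$ gives $wD'=1-\kappa U^2$. Hence
\[
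(\xi-U^2)\chi'=wD'/2=(1-\kappa U^2)/2,
\]
which is \eqref{transport}.

The bounds need only be checked for large $\xi$. There $\omega=iy$ with $y$ large, and
\[
\xi=y\coth y,\qquad U=\frac y{\sinh y},\qquad D=\frac{\xi-U^2}{y^2},\qquad\kappa=\frac{2(\xi-1)}{\xi-U^2}.
\]
Thus $\xi-y$, $D-1/y$, $\kappa-2+2/y$ and $\chi-\frac12\log y$ decay exponentially as $y\to\infty$, together with their derivatives. The bounds follow.
\end{proof}

\subsection*{Bessel functions}
Debye's asymptotic formula \cite[Chapter 10, \S7]{Ol} states that as $\nu\to\infty$,
\begin{equation}\label{debye}
\I_\nu(v)=\frac{e^{2R}}{\sqrt{4\pi R}\,(R+\nu/2)^{\nu}}\,\big(1+O(1/\nu)\big),\qquad R=R_\nu(v),
\end{equation}
uniformly in $v\ge0$. It implies that
\begin{equation}\label{bessel}
\I_\nu(v)\simeq N_\nu(v)\,e^{2R_\nu(v)},\qquad\nu>-1,\quad v\ge0 .
\end{equation}
Indeed, for $\nu$ larger than some $\nu_0$ this follows from \eqref{debye}, because $R\ge\nu/2$. Suppose $-1<\nu\le\nu_0$. Then the power series gives $\I_\nu(v)\simeq\nu+1+v^2$ for bounded $v$. For large $v$ we have $\I_\nu(v)\simeq v^{-\nu-1/2}e^{2v}$ by the classical large argument asymptotics, which are uniform in $\nu\in[-1,\nu_0]$.

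A random variable $X$ has the \emph{Bessel distribution} with parameters $(\nu,v)$, see \cite{YK}, if
\[
\PP(X=j)=\frac{v^{2j}}{j!\,\Gamma(j+\nu+1)\,\I_\nu(v)},\qquad j=0,1,\dots .
\]
Denote its mean, variance and third central moment by $\mu$, $\sigma^2$ and $\tau$. Differentiating the series, we see that
\begin{equation}\label{cumul}
v\partial_v\log\I_\nu=2\mu,\qquad v\partial_v\mu=2\sigma^2,\qquad v\partial_v\sigma^2=2\tau .
\end{equation}
For $\nu>-1$ one has $\Gamma(\nu+1)\I_\nu(v)=\prod_k(1+4v^2/j_{\nu,k}^2)$, where the $j_{\nu,k}$ are the positive zeros of $J_\nu$; see \cite[\S\S15.25, 15.41]{Wa2}. Since $\EE z^X=\I_\nu(v\sqrt z)/\I_\nu(v)$, it follows in the standard way that $X$ is distributed as a sum of independent Bernoulli variables, with success probabilities $4v^2/(4v^2+j_{\nu,k}^2)$. In particular,
\begin{equation}\label{bern}
|\tau|\le\sigma^2\le\mu .
\end{equation}
A shift of the summation index shows that $\EE[X(X+\nu)g(X)]=v^2\,\EE g(X+1)$ for every polynomial $g$. With $g=1$ and $g(x)=x-\mu$, this becomes
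\begin{equation}\label{mom}
\mu(\mu+\nu)+\sigma^2=v^2,\qquad(2\mu+\nu)\sigma^2+\tau=v^2 .
\end{equation}

\begin{lem}\label{lem:bes}
Let $\nu>-1$ and $v\ge0$. Then
\begin{itemize}
\item[(a)] $0\le R_\nu(v)-\mu-\nu/2\le1$;
\item[(b)] $\mu\le v+1$, and $\mu\le2v$ if $\nu\ge-1/2$;
\item[(c)] $|\sigma^2-v/2|\le3+|\nu|/4$.
\end{itemize}
\end{lem}

\begin{proof}
Put $R=R_\nu(v)$ and $n=\mu+\nu/2>-1/2$. By \eqref{mom}, $R^2=n^2+\sigma^2$, and by \eqref{bern}, $\sigma^2\le n+1/2\le2n+1$. This gives (a), and so $\mu\le R-\nu/2\le v+1$. Also $(\nu+1)\mu\le\EE[X(X+\nu)]=v^2$. For $\nu\ge-1/2$ we thus get $\mu\le\min(v+1,2v^2)\le2v$.

In (c) we may assume $v>0$. By \eqref{mom}, \eqref{bern} and (a),
\[
|2R\sigma^2-v^2|\le3\sigma^2\le3\mu\le6R .
\]
It remains to note that $0\le v/2-v^2/(2R)\le(R-v)/2\le|\nu|/4$.
\end{proof}

\section{Preparatory results}\label{sec:prep}

\subsection*{Positive expansion}
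The results of this subsection are known in other notation \cite{Gr1,Ta,EG}. We include short proofs.

Let $V_1,V_2,\dots$ be independent exponential random variables of mean $1$. For $a>-1/2$ and $t\ge0$ define
\[
T_a=\sum_{k=1}^\infty\frac{V_k}{k(k+2a)},\qquad
f_a(t)=\Gamma(2a+1)\,e^{-a^2t}\,\PP(T_a\le t).
\]
Let $e_a(t)=e^{-a^2t}$, write $g*h(t)=\int_0^tg(t-s)h(s)\,ds$, and put
\[
f_{a,n}=\Gamma(a+n)^2\;e_a*e_{a+1}*\dots*e_{a+n-1}.
\]

\begin{lem}\label{lem:f}
Let $a>-1/2$. Then $f_a$ is continuous, $f_{a,n}\to f_a$ uniformly on $[0,\infty)$ as $n\to\infty$, and
\[
f_a(t)=\sum_{k=0}^\infty(-1)^k\,\frac{(2a+2k)\Gamma(2a+k)}{k!}\,e^{-(a+k)^2t},\qquad t>0 .
\]
\end{lem}

\begin{proof}
For $0\le k<n$ set $\gamma_{n,k}=\Gamma(a+n)^2/[\Gamma(n-k)\Gamma(n+k+2a)]$. Then $\gamma_{n,k}\le1$ by the logarithmic convexity of $\Gamma$, and $\gamma_{n,k}\to1$ as $n\to\infty$. Since $(a+k)^2-a^2=k(k+2a)$, we have
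\[
f_{a,n}(t)=\gamma_{n,0}\,\Gamma(2a+1)\,e^{-a^2t}\;\PP\Big(\sum_{k=1}^{n-1}\frac{V_k}{k(k+2a)}\le t\Big).
\]
The variable $T_a$ has a continuous distribution function, so the distribution functions of its partial sums converge to it uniformly. This proves the first two claims.

The numbers $(a+k)^2$, $k\ge0$, are distinct, and partial fractions for the Laplace transform give
\[
f_{a,n}(t)=\sum_{k=0}^{n-1}\gamma_{n,k}\,(-1)^k\,\frac{(2a+2k)\Gamma(2a+k)}{k!}\,e^{-(a+k)^2t}.
\]
The last claim follows by dominated convergence.
\end{proof}

\begin{thm}\label{thm:series}
For $\ab>-1$, $\theta,\varphi\in[0,\pi]$ and $t>0$,
\[
G_t^{\ab}(\cos\theta,\cos\varphi)=2^{-\lambda}e^{\lambda^2t/4}\sum_{m=0}^\infty c_m\,f_{m+\lambda/2}(t),
\]
where
\[
c_m=\sum_{j+k=m}\frac{A^{2j}B^{2k}}{j!\,k!\,\Gamma(j+\alpha+1)\Gamma(k+\beta+1)} .
\]
\end{thm}

\begin{proof}
Watson's product formula (\cite{Wa1}, \cite[\S9.6]{Ba}) reads
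\[
P_n^{\ab}(\cos\theta)P_n^{\ab}(\cos\varphi)=(-1)^n\frac{(\alpha+1)_n(\beta+1)_n}{n!^2}
\sum_{j+k\le n}\frac{(-n)_{j+k}(n+\lambda)_{j+k}}{j!\,k!\,(\alpha+1)_j(\beta+1)_k}A^{2j}B^{2k}.
\]
After division by $h_n^{\ab}$, the right-hand side becomes
\[
2^{-\lambda}\sum_{m=0}^n(-1)^{n-m}\frac{(2n+\lambda)\Gamma(n+m+\lambda)}{(n-m)!}\,c_m .
\]
Insert this in \eqref{ker}. The double series converges absolutely, since for fixed parameters the $c_m$ are bounded and $e^{-tn^2}$ dominates the gamma factors. Now sum first in $n$, and apply Lemma \ref{lem:f} with $a=m+\lambda/2$ and $k=n-m$.
\end{proof}

\subsection*{Uniform asymptotics of the coefficients}
We shall approximate $f_a$ by
\[
F_a(t)=2\sqrt\pi\;t^{-2a-1/2}\exp\Big(\frac{\Psi(at)}t+\chi(at)\Big).
\]

\begin{thm}\label{thm:coef}
For all $a>-1/2$ and $0<t\le1$,
\[
f_a(t)=F_a(t)\exp\Big(O\Big(\frac t{2+at}\Big)\Big).
\]
\end{thm}

The proof compares $F_a$ with solutions of the recurrence $(\partial_t+a^2)f_a=f_{a+1}$. The following lemma provides the boundary condition at $a=\infty$.

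\begin{lem}\label{lem:delta}
As $b\to\infty$, the measures $\Gamma(b)^{-2}F_b(t)\,dt$ on $[0,1]$ converge weakly to the unit mass at $0$.
\end{lem}

\begin{proof}
The substitution $t=\xi/b$ gives
\[
F_b(t)\,dt=2\sqrt\pi\,b^{2b-1/2}\,(\xi D)^{-1/2}e^{b\,\Theta(\xi)}\,d\xi,
\qquad\Theta(\xi)=\frac{\Psi(\xi)}\xi-2\log\xi .
\]
By \eqref{ders}, $\Theta'=w/\xi^2$. Hence $\Theta$ increases on $(0,1)$ and decreases on $(1,\infty)$, with $\Theta(1)=-2$ and $\Theta''(1)=-2/D(1)$. Moreover, $\Theta\sim-\pi^2/(4\xi)$ at $0$ and $\Theta\sim-\xi$ at infinity, so $(\xi D)^{-1/2}e^{\Theta}$ is integrable on $(0,\infty)$. By Laplace's method, the integrals over $0<\xi<2$ and over $0<\xi<b$ are both asymptotic to
\[
2\sqrt\pi\,b^{2b-1/2}e^{-2b}\sqrt{\pi/b}=2\pi\,b^{2b-1}e^{-2b}\sim\Gamma(b)^2 .
\]
Since $\xi<2$ means $t<2/b$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
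Let $\xi=at>-1/2$, and put $q=\chi'(\xi)-\kappa(\xi)/2$, which is bounded. From \eqref{ders} we get
\[
\partial_t\log F_a=\frac w{t^2}+\frac{\xi\chi'-1/2}t .
\]
Together with \eqref{ids} and \eqref{transport}, this gives
\[
\frac{(\partial_t+a^2)F_a}{F_a}=\frac{U^2}{t^2}\,(1+tq).
\]
On the other hand, Taylor's formula and Lemma \ref{lem:elem} show that
\[
\frac{F_{a+1}}{F_a}=\frac1{t^2}\exp\Big(\frac{\Psi(\xi+t)-\Psi(\xi)}t+\chi(\xi+t)-\chi(\xi)\Big)
=\frac{U^2}{t^2}\,\big(1+tq+O(t^2)\big).
\]
The two quotients differ by $O(U^2)$. Therefore there is an absolute constant $K$ such that
\begin{equation}\label{defect}
\big|(\partial_t+a^2)F_a-F_{a+1}\big|\le\frac{2K}{(2+at)^2}\,F_a,\qquad a>-1/2,\quad0<t\le1 .
\end{equation}

Let $\eta_a(t)=t/(2+at)$ and $F_a^\pm=F_a\,e^{\pm K\eta_a}$. Since $\partial_t\eta_a=2/(2+at)^2$ and $\eta_{a+1}\le\eta_a$, inequality \eqref{defect} implies
\[
(\partial_t+a^2)F_a^+\ge e^{K\eta_a}F_{a+1}\ge F_{a+1}^+,\qquad
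(\partial_t+a^2)F_a^-\le e^{-K\eta_a}F_{a+1}\le F_{a+1}^- .
\]
Further, $F_a^\pm(t)\to0$ as $t\to0^+$, because $\Psi(0)=-\pi^2/4$. Integration yields $F_a^+\ge e_a*F_{a+1}^+$ and $F_a^-\le e_a*F_{a+1}^-$ on $(0,1]$. By iteration,
\[
F_a^+\ge f_{a,n}*\frac{F^+_{a+n}}{\Gamma(a+n)^2},\qquad
F_a^-\le f_{a,n}*\frac{F^-_{a+n}}{\Gamma(a+n)^2},\qquad n\ge1 .
\]
Fix $a$ and $t$, and let $n\to\infty$. As $0\le\eta_{a+n}\le1/(a+n)$, Lemmas \ref{lem:f} and \ref{lem:delta} show that both right-hand sides tend to $f_a(t)$. Thus $F_a^-\le f_a\le F_a^+$ on $(0,1]$.
\end{proof}

\subsection*{Averaging lemma}
The last tool is a Gaussian approximation in the style of Lindeberg. It requires no lower bound for the variance, and this is what makes our estimates uniform near the endpoints of the interval.

\begin{lem}\label{lem:avg}
Let $X$ be a sum of countably many independent Bernoulli variables, with finite mean $\mu$ and variance $\sigma^2$. Let $0<t\le1$, and put $Y=\sqrt t\,(X-\mu)$ and $s=t\sigma^2$. Assume that $s\le K$, $1/K\le\kappa_0\le K$ and $|b_1|,|b_3|\le K$. If $Q$ is a random variable with $Q\le K$ and
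\[
\big|Q+\kappa_0Y^2/2-\sqrt t\,(b_1Y+b_3Y^3)\big|\le Kt\,(Y^2+Y^4),
\]
then
\[
\EE\,e^Q=(1+\kappa_0s)^{-1/2}\,e^{O(ts)} .
\]
The implicit constants here and in the proof depend only on $K$.
\end{lem}

\begin{proof}
The cumulants of orders $2,\dots,8$ of a Bernoulli variable are bounded by a constant times its variance. So those of $Y$ are $O(s)$, and $\EE(Y^2+Y^8)\lesssim s$.

Put $P=Q+\kappa_0Y^2/2$. Both $Q$ and $-\kappa_0Y^2/2$ are at most $K$, so Taylor's formula gives $e^Q=e^{-\kappa_0Y^2/2}(1+P)+O(P^2)$. Since $P^2\lesssim t(Y^2+Y^8)$, we obtain
\begin{equation}\label{expand}
\EE\,e^Q=\EE\,e^{-\kappa_0Y^2/2}+\sqrt t\;\EE\big[(b_1Y+b_3Y^3)e^{-\kappa_0Y^2/2}\big]+O(ts).
\end{equation}

Write $Y=\sum_jY_j$, where the $Y_j$ are independent and centered, with $|Y_j|\le\sqrt t$ and variances $s_j\le t$ summing to $s$. For real $z$ let
\[
\phi_j=\EE\,e^{izY_j},\qquad g_j=e^{-s_jz^2/2},\qquad\delta_j=\phi_j-g_j .
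\]
Taylor's formula gives $\delta_j=-iz^3\,\EE Y_j^3/6+O(ts_jz^4)$, and $|\EE Y_j^3|\le\sqrt t\,s_j$. Since $|\phi_j|,|g_j|\le1$, telescoping twice shows that
\[
\Big|\prod_j\phi_j-\prod_jg_j-\sum_j\delta_j\prod_{l\ne j}g_l\Big|\le\Big(\sum_j|\delta_j|\Big)^2\lesssim ts\,(1+z^8).
\]
Taking real and imaginary parts, we conclude that
\[
\EE\cos(zY)=e^{-sz^2/2}+O\big(ts(1+z^8)\big),\qquad
\EE\sin(zY)=O\big(\sqrt t\,s(1+z^8)\big).
\]

The function $e^{-\kappa_0y^2/2}$ is the cosine transform of the centered Gaussian density of variance $\kappa_0$. Hence the first term on the right of \eqref{expand} is $(1+\kappa_0s)^{-1/2}+O(ts)$. The odd function in the second term is the sine transform of the same density times a cubic polynomial with bounded coefficients, so that term is $O(ts)$. Thus $\EE\,e^Q=(1+\kappa_0s)^{-1/2}+O(ts)$. Finally, $\EE\,e^Q\ge e^{\EE Q}\gtrsim1$ by Jensen's inequality, and also $(1+\kappa_0s)^{-1/2}\gtrsim1$. We may therefore pass to logarithms.
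\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proof}

The argument consists of five steps, and $0<t\le1$ in all but the last.
\begin{itemize}
\item[\textbf{1.}] Locate the minimum of $M$, and estimate the effect of moving away from it.
\item[\textbf{2.}] Sum the positive expansion to prove \eqref{asym} at the minimum point.
\item[\textbf{3.}] Move to the solution of \eqref{saddle}, which completes Theorems \ref{thmB} and \ref{thmA}(i).
\item[\textbf{4.}] Move to $\omega=(\theta-\varphi)/2$, which gives Corollary \ref{corC}.
\item[\textbf{5.}] Show that for $t\ge1$ four terms dominate the expansion, which gives Theorem \ref{thmA}(ii).
\end{itemize}

\subsection*{Step 1}
We regard $u=U(\xi)/t$, $M$ and $\Delta$ as functions of $\xi\in\R$. Let $X$ be the sum of two independent Bessel variables with parameters $(\alpha,uA)$ and $(\beta,uB)$, so that
\begin{equation}\label{law}
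\PP(X=m)=\frac{c_m\,u^{2m}}{\I_\alpha(uA)\,\I_\beta(uB)} .
\end{equation}
From now on $\mu$, $\sigma^2$ and $\tau$ refer to this sum. They still satisfy \eqref{bern}. By \eqref{cumul}, $\sigma^2$ is the quantity defined in the introduction, and by \eqref{ids},
\begin{equation}\label{Delta}
\Delta=D+2t\sigma^2E=D\,(1+\kappa t\sigma^2).
\end{equation}
From \eqref{cumul} and \eqref{ders} we get $\mu'=-\kappa\sigma^2$, $(\sigma^2)'=-\kappa\tau$ and
\[
(\log M)'=\frac\kappa t\,Z,\qquad\text{where}\quad Z(\xi)=\xi-t\Big(\mu+\frac\lambda2\Big).
\]
Since $Z'=1+\kappa t\sigma^2\ge1$, the function $Z$ has exactly one zero $\xi_0$, and this is the unique minimum point of $M$. Clearly $\xi_0\ge\lambda t/2>-1/2$.

As $A+B=\cos\frac{\theta-\varphi}2\le1$, Lemma \ref{lem:bes}(b) gives
\begin{equation}\label{var}
t\sigma^2\le t\mu\le U+2\lesssim1,\qquad\xi\ge-1 .
\end{equation}
In view of \eqref{Delta} and Lemma \ref{lem:elem}, it follows that
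\begin{equation}\label{size}
1/\Delta(\xi_0)\simeq2+\xi_0\simeq2+\lambda t .
\end{equation}

\begin{lem}\label{lem:stab}
For every $\xi\ge-1$,
\[
0\le\log\frac{M(\xi)}{M(\xi_0)}\lesssim\frac{Z(\xi)^2}t,\qquad
\Big|\log\frac{\Delta(\xi)}{\Delta(\xi_0)}\Big|\lesssim|Z(\xi)| .
\]
\end{lem}

\begin{proof}
Since $Z'\ge1$, we have $|\xi-\xi_0|\le|Z(\xi)|$, and $|Z|\le|Z(\xi)|$ between $\xi_0$ and $\xi$. This gives the first estimate. By Lemma \ref{lem:elem} and \eqref{bern}, the functions $(\log D)'$ and $(\log\kappa)'$ are bounded on $[-1,\infty)$, and $|(\sigma^2)'|\lesssim\sigma^2$ there. So $(\log\Delta)'$ is bounded, by \eqref{Delta}, and the second estimate follows.
\end{proof}

\subsection*{Step 2}
In this step $u$, $X$, $\mu$ and $\sigma^2$ are taken at $\xi_0$. For $m\ge0$ put $a=m+\lambda/2$ and $y=\sqrt t\,(m-\mu)$. The equation $Z(\xi_0)=0$ means that $at=\xi_0+\sqrt t\,y$. By \eqref{ders}, the tangent line to $\Psi$ at $\xi_0$ is
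\[
L(\xi)=2\xi\log U(\xi_0)-2\xi_0-w(\xi_0).
\]
Therefore
\[
F_a(t)=2\sqrt{\frac{\pi}{tD(\xi_0)}}\;u^{2m+\lambda}\exp\Big(-\frac{w(\xi_0)+2\xi_0}t\Big)\,e^{Q_m},
\]
where
\[
Q_m=\frac{\Psi(at)-L(at)}t+\chi(at)-\chi(\xi_0).
\]
Combining this with Theorems \ref{thm:series} and \ref{thm:coef} and with \eqref{law}, we arrive at
\begin{equation}\label{avg}
G_t^{\ab}(\cos\theta,\cos\varphi)=2^{1-\lambda}e^{\lambda^2t/4}\sqrt{\frac{\pi}{tD(\xi_0)}}\;M(\xi_0)\;
\EE\big[e^{Q_X}\big]\,\exp\Big(O\Big(\frac t{2+\lambda t}\Big)\Big).
\end{equation}

Both $at$ and $\xi_0$ exceed $-1/2$. Taylor's formula and Lemma \ref{lem:elem} thus give
\[
Q_m=-\frac{\kappa(\xi_0)}2\,y^2+\sqrt t\,\Big(\chi'(\xi_0)\,y-\frac{\kappa'(\xi_0)}6\,y^3\Big)+O\big(t(y^2+y^4)\big).
\]
Since $\Psi''=-\kappa\le-c<0$ and $\chi'$ is bounded on $[-1,\infty)$, we also have $Q_m\le-cy^2/2+C|y|\lesssim1$. Because of \eqref{var}, Lemma \ref{lem:avg} applies with an absolute $K$, and
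\[
\EE\big[e^{Q_X}\big]=\big(1+\kappa(\xi_0)\,t\sigma^2\big)^{-1/2}\,e^{O(t^2\sigma^2)} .
\]
Now \eqref{avg} and \eqref{Delta} yield the formula in \eqref{asym}, with
\[
|\varepsilon|\lesssim\frac t{2+\lambda t}+t^2\sigma^2\lesssim t .
\]
If $\ab\ge-1/2$, then Lemmas \ref{lem:bes}(b) and \ref{lem:elem} together with \eqref{size} give
\[
t^2\sigma^2\le t^2\mu\le2t\,U(\xi_0)\lesssim\frac t{2+\lambda t}.
\]
This proves the assertions of Theorem \ref{thmB} about the minimum point.

\subsection*{Step 3}
The function $\xi\mapsto\xi-t[R_\alpha(uA)+R_\beta(uB)]$ is strictly increasing on $\R$, because $U$ is decreasing. It is nonpositive at $0$ and tends to $\infty$ with $\xi$. So \eqref{saddle} has exactly one solution $\xi_1$, and $\xi_1\ge0$.

Lemma \ref{lem:bes}(a) shows that $-t/2\le Z(\xi_1)\le3t/2$. By Lemma \ref{lem:stab}, replacing $\xi_0$ by $\xi_1$ changes $M$ and $\Delta$ by factors $e^{O(t)}$. This completes the proof of Theorem \ref{thmB}. Using also \eqref{size}, we get
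\[
G_t^{\ab}(\cos\theta,\cos\varphi)\simeq2^{-\lambda}e^{\lambda^2t/4}\,(\lambda+2/t)^{1/2}\,M(\xi_1).
\]
Apply \eqref{bessel} to the two Bessel functions in $M(\xi_1)$. By \eqref{saddle}, the resulting exponentials cancel the factor $\exp(-2\omega\cot\omega/t)$, and Theorem \ref{thmA}(i) follows.

\subsection*{Step 4}
Let $\omega=(\theta-\varphi)/2$. Then $\cos\omega=A+B$, so the corresponding value of $\xi$ is $\xi_2=tu(A+B)\in[0,1]$. Since $0\le R_\nu(v)-v\le|\nu|/2$ and $|\alpha|+|\beta|\lesssim\lambda+2$, parts (a) and (c) of Lemma \ref{lem:bes} give
\[
|Z(\xi_2)|\lesssim(\lambda+2)t,\qquad|2t\sigma^2(\xi_2)-\xi_2|\lesssim(\lambda+2)t .
\]
The second bound and the identity $D+\xi E=1$ show that $\Delta(\xi_2)=1+O((\lambda+2)t)$. We also have $\Delta(\xi_2)\simeq1$ by \eqref{Delta} and \eqref{var}, so $|\log\Delta(\xi_2)|\lesssim(\lambda+2)t$.

By Lemma \ref{lem:stab}, we may thus replace $e^{\lambda^2t/4}\Delta(\xi_0)^{-1/2}M(\xi_0)$ in \eqref{asym} by $M(\xi_2)$, at the cost of a factor $\exp(O((\lambda+2)^2t))$. This is Corollary \ref{corC}.

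\subsection*{Step 5}
Let now $t\ge1$. Theorem \ref{thm:series} can be written as
\begin{equation}\label{large}
h_0^{\ab}\,G_t^{\ab}(\cos\theta,\cos\varphi)=\sum_{j,k\ge0}b_{j,k}\;\PP(T_{j+k+\lambda/2}\le t),
\end{equation}
where, with $m=j+k$,
\[
b_{j,k}=\frac{(\Lambda)_{2m}\,e^{-m(m+\lambda)t}\,A^{2j}B^{2k}}{j!\,k!\,(\alpha+1)_j(\beta+1)_k}.
\]
The first term of the series defining $T_a$ is $V_1/(2a+1)$. The sum of the others is at most $\sum_{k\ge2}V_k/(k(k-1))$, which has the law of $T_{1/2}$. Hence
\[
\PP(T_{1/2}\le1/2)\,\big(1-e^{-(2a+1)t/2}\big)\le\PP(T_a\le t)\le1-e^{-(2a+1)t},
\]
and the first factor is positive by Theorem \ref{thm:coef}. So the probability in \eqref{large} is comparable with $1-e^{-\Lambda t}$ when $m=0$, and with $1$ when $m\ge1$.

With $z=\Lambda+2m$ we have
\[
b_{j+1,k}=\frac{z(z+1)e^{-zt}A^2}{(j+1)(j+\alpha+1)}\,b_{j,k}.
\]
Since $z(z+1)e^{-z}<1$ for $z>0$, it follows that $b_{j+1,k}\le b_{j,k}/2$ for $j\ge1$. Likewise $b_{j,k+1}\le b_{j,k}/2$ for $k\ge1$. Therefore
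\begin{equation}\label{tail}
\sum_{j+k\ge1}b_{j,k}\simeq b_{1,0}+b_{0,1}+b_{1,1}.
\end{equation}
As $b_{0,0}=1$, this proves Theorem \ref{thmA}(ii). \qed

\medskip
For large $a$, the variable $T_a$ has mean $O(a^{-1}\log a)$ and variance $O(a^{-2})$. Chebyshev's inequality then gives
\begin{equation}\label{cheb}
\PP(T_a\le1)=1-O(a^{-2}),\qquad a\to\infty .
\end{equation}

\begin{rem*}
The order $1/\lambda$ of the error in Theorem \ref{thmB} cannot be improved. Take $\theta=0$, $\varphi=\pi$ and $t=1$. Then $A=B=0$ and $e^\varepsilon=f_{\lambda/2}(1)/F_{\lambda/2}(1)$. The formulas in the proof of Lemma \ref{lem:elem} show that $F_{\lambda/2}(1)$ equals $\sqrt{2\pi\lambda}\,(\lambda/e)^\lambda e^{-\lambda^2/4}$, up to a relative error that is exponentially small in $\lambda$. By \eqref{cheb} and Stirling's series, $\varepsilon=1/(12\lambda)+O(\lambda^{-2})$ as $\lambda\to\infty$.
\end{rem*}

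\section{The spherical heat kernel}\label{sec:sphere}

Let $K_t^d(\theta)$ be the heat kernel of the Laplace--Beltrami operator on the unit sphere $S^d$, taken with respect to the non-normalized area measure, at two points at distance $\theta$.

\begin{thm}\label{thm:sphere}
Let $d\ge2$, $t>0$ and $\theta\in[0,\pi]$. The equation
\begin{equation}\label{Omega}
\frac{\Omega}{\sin\Omega}\,(\cos\Omega-\cos\theta)=(d-1)\,t
\end{equation}
has exactly one solution $\Omega^2\in(-\infty,\pi^2)$. The number
\[
H=1-(d-1)\,t\,\frac{1-\Omega\cot\Omega}{\Omega^2}
\]
is positive, and
\[
K_t^d(\theta)=\frac{e^{O(1/d)}}{(4\pi t)^{d/2}\sqrt H}\,\Big(\frac\Omega{\sin\Omega}\Big)^{(d-1)/2}
\exp\Big(\frac{(d-1)^2t}4-\frac{d-1}2-\frac{\Omega^2}{4t}\Big),
\]
with an absolute implicit constant.
\end{thm}

\begin{proof}
Put $p=(d-1)/2$ and $\nu=p-1/2$. By \cite[Corollary 3.4]{NS},
\begin{equation}\label{KG}
K_t^d(\theta)=\frac{\Gamma(\nu+1)}{2\pi^{d/2}}\,G_t^{\nu,\nu}(\cos\theta,1)
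=\frac{h_0^{\nu,\nu}}{|S^d|}\,G_t^{\nu,\nu}(\cos\theta,1),
\end{equation}
where $|S^d|=2\pi^{p+1}/\Gamma(p+1)$. So we take $\alpha=\beta=\nu$, $\lambda=2p$, $A=0$ and $B=\cos(\theta/2)$.

Write $\Omega=2\omega$. Then $\Omega^2<\pi^2$ corresponds to $\xi>0$, and
\[
\frac{\Omega}{\sin\Omega}=\frac{U^2}{\xi},\qquad\Omega\cot\Omega=\xi-\frac w\xi .
\]
Equation \eqref{Omega} becomes $\xi-B^2U^2/\xi=pt$. The left-hand side increases strictly on $(0,\infty)$ from a nonpositive limit to $\infty$, so there is a unique solution. We evaluate all functions at this solution, and set $a=\xi/t$, $v=uB$ and $r=R_p(v)$. Then $a(a-p)=v^2$, that is, $a=r+p/2$. By \eqref{ids},
\begin{equation}\label{H}
\frac ra\Big(D+\frac{tv^2}rE\Big)=\Big(1-\frac{pt}{2\xi}\Big)D+(\xi-pt)E
=1-\frac{pt}2\Big(\frac1\xi+E\Big)=H .
\end{equation}
In particular, $H>0$.

\medskip\noindent\textbf{Case 1: $0<t\le1$.}
Since $A=0$, the variable $X$ of Step 1 has the Bessel distribution with parameters $(\nu,v)$. The first identity in \eqref{mom} gives
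\[
(a-p-\mu)(a+\mu)=v^2-\mu(\mu+p)=\sigma^2-\mu/2 .
\]
As $0\le\sigma^2\le\mu$ and $a\ge p$, we get
\begin{equation}\label{offset}
|a-p-\mu|\le\frac{\mu}{2(\mu+p)} .
\end{equation}
By \eqref{var}, the quantity $Z=t(a-p-\mu)$ therefore satisfies $|Z|\lesssim\min(t,1/p)$. Theorem \ref{thmB} and Lemma \ref{lem:stab} now show that the formula in \eqref{asym} holds at our point, with $\varepsilon=O(1/p)$.

Next, \eqref{offset} implies $|2r-(2\mu+\nu)|\le3/2$. The second identity in \eqref{mom} and \eqref{bern} then give $|2r\sigma^2-v^2|\le3\sigma^2$, and so $|2t\sigma^2-tv^2/r|\lesssim1/p$ by \eqref{var}. Since $E\simeq D$, it follows from \eqref{Delta} and \eqref{H} that
\[
\Delta=\frac ar\,H\,e^{O(1/p)} .
\]

To treat the Bessel function, let $S(x)=2R_x(v)-x\log(R_x(v)+x/2)$ for $x>0$. Its first two derivatives in $x$ are $-\log(R_x(v)+x/2)$ and $-1/(2R_x(v))$, and the latter is at most $1/x$ in absolute value. So $S(\nu)=2r-\nu\log a+O(1/p)$ for large $d$, and \eqref{debye} gives
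\[
\I_\nu(v)=(4\pi r)^{-1/2}\,e^{2a-p}\,a^{1/2-p}\,e^{O(1/p)} .
\]
For the finitely many remaining $d$, this holds by \eqref{bessel}.

Insert these expressions and $\I_\nu(0)=1/\Gamma(\nu+1)$ in \eqref{asym} and \eqref{KG}. The result is
\[
K_t^d(\theta)=\frac{e^{O(1/p)}}{(4\pi t)^{p+1/2}\sqrt H}\,\Big(\frac{U^2}\xi\Big)^{p}\exp\Big(p^2t-p-\frac wt\Big),
\]
which is the asserted formula.

\medskip\noindent\textbf{Case 2: $t\ge1$.}
By \eqref{large}, \eqref{tail}, \eqref{cheb} and \eqref{KG}, we have $K_t^d(\theta)=e^{O(1/d)}/|S^d|$. Let $W$ denote the expression in the theorem without its error factor. We must show that $W=e^{O(1/d)}/|S^d|$ as well.

Put $z=2pt\ge2p$. If $z$ is bounded by an absolute constant, then $(d,t,\theta)$ stays in a compact set, on which $W$ is positive and continuous. So we may assume that $z$ is large. For real $\Omega$, the left-hand side of \eqref{Omega} is at most $\Omega\cot(\Omega/2)\le2$. Hence $\Omega=iy$ with $y>0$ and
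\[
\frac{y\,(\cosh y-\cos\theta)}{\sinh y}=z,
\]
which forces $y=z+O(ze^{-z})$. Consequently,
\[
\frac\Omega{\sin\Omega}=2ze^{-z}\big(1+O(ze^{-z})\big),\qquad
H=\frac{1+O(ze^{-z})}z,\qquad
-\frac{\Omega^2}{4t}=p^2t+O(z^2e^{-z}).
\]
It follows that
\[
W=\frac{\sqrt{2\pi p}\,(p/e)^p}{2\pi^{p+1}}\,\big(1+O(z^2e^{-z})\big).
\]
Since $z^2e^{-z}\lesssim1/p$, Stirling's formula finishes the proof.
\end{proof}

\end{document}
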